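\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HD}{\mathcal{H}(\mathbb{D})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tw}{\widetilde{\omega}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bloch solutions of ODEs]{Bloch solutions of ODEs: the optimal condition on the modulus of the coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation $f''+Af=0$ with $A$ analytic in the unit disc, and determine all locally bounded functions $\omega$ for which the inequality $|A|\le\omega$ forces every solution into the Bloch space $\B$. No symmetry, regularity or smallness is assumed. This gives the best possible answer in terms of $|A|$ to a problem of Danikas, and strictly improves Gr\"ohn's maximum modulus criterion, even for radial $\omega$. We also give conditions which take the argument of $A$ into account. In particular, if
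\[
|A(z)|\le C(1-|z|)^{-2}\Big(\log\frac{e}{1-|z|}\Big)^{-\alpha}
\]
with $\alpha>1/2$, then all solutions lie in $\B$ if and only if $e^G\in\B$, where $G''=-A$. The exponent $1/2$ is sharp, and a corrected criterion is proved for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\HD$ for the space of analytic functions in the unit disc $\D$. The Bloch space $\B$ consists of those $f\in\HD$ for which $|f'(z)|(1-|z|^2)$ is bounded. Our subject is the equation
\begin{equation}\label{eq:de}
f''+Af=0,\qquad A\in\HD,
\end{equation}
and the following problem, raised by N.~Danikas in 1997 (see \cite{G1}).
\begin{enumerate}
\item[\rm (Q)] Which sharp condition on $A$ guarantees that every solution of \eqref{eq:de} is a Bloch function?
\end{enumerate}

Put $\ell(r)=\log\frac{e}{1-r}$. For $\alpha\ge0$, let $\LL^\alpha$ be the space of $A\in\HD$ with
\[
\nm{A}_{\LL^\alpha}=\sup_{z\in\D}\,|A(z)|(1-|z|^2)^2\,\ell(|z|)^\alpha<\infty .
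\]
Huusko, Korhonen and Reijonen \cite{HKR} found the critical constant for (Q) in the scale of $\LL^1$. Gr\"ohn, Huusko and R\"atty\"a \cite{GHR} used duality to obtain further sufficient conditions, each of which implies $A\in\LL^1$. Gr\"ohn \cite[Theorem~1]{G1} then proved that it suffices to have
\begin{equation}\label{eq:grohn}
\sup_{r_0<r<1} M_\infty(r,A)(1-r)^2\exp\Big(\int_{r_0}^r M_\infty(t,A)(1-t)\,dt\Big)<\infty
\end{equation}
for some $0\le r_0<1$, where $M_\infty(r,A)=\max_{|z|=r}|A(z)|$. Later work treats the converse problem \cite{G2} and the factorization of solutions \cite{G3}. We know of no improvement of \eqref{eq:grohn}.

The purpose of this paper is to replace these sufficient conditions by characterizations. We find the weakest condition on $|A|$ which answers (Q). We also describe exactly those coefficients in $\bigcup_{\alpha>0}\LL^\alpha$ for which all solutions are in $\B$.

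\section{Results}

\subsection{Conditions on the modulus}

For $A\in\HD$ define
\[
G_A(z)=-\int_0^z A(w)(z-w)\,dw,\qquad z\in\D,
\]
so that $G_A''=-A$ and $G_A(0)=G_A'(0)=0$. Given a locally bounded function $\omega:\D\to[0,\infty)$, let $K_\omega=\{B\in\HD:|B|\le\omega\}$ and
\[
\tw(z)=\sup_{B\in K_\omega}|B(z)|,\qquad
\Lambda_\omega(z)=\sup_{B\in K_\omega}|G_B(z)| .
\]
Both quantities are norms of linear functionals, and neither involves the differential equation. The first is the associated weight of \cite{BBT}.

\begin{theorem}\label{thm:main}
Let $\omega:\D\to[0,\infty)$ be locally bounded. All solutions of \eqref{eq:de} belong to $\B$ for every $A\in K_\omega$ if and only if
\begin{equation}\label{eq:main}
\sup_{z\in\D}\,\tw(z)(1-|z|)^2\,e^{\Lambda_\omega(z)}<\infty .
\end{equation}
\end{theorem}

For $\omega=|A|$, condition \eqref{eq:main} reads
\begin{equation}\label{eq:mainA}
\sup_{z\in\D}\,|A(z)|(1-|z|)^2
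\exp\Big(\sup_{\nm{h}_{H^\infty}\le1}\Big|\int_0^z h(w)A(w)(z-w)\,dw\Big|\Big)<\infty .
\end{equation}
Call a condition \emph{monotone} if it passes from $A$ to every $B\in\HD$ with $|B|\le|A|$. Growth conditions, Carleson measure conditions on $|A|$, and \eqref{eq:grohn} are all monotone. By Theorem~\ref{thm:main}, \eqref{eq:mainA} is a monotone sufficient condition for Bloch solutions, and \emph{every} monotone sufficient condition implies it.

For $\omega(z)=M_\infty(|z|,A)$ the triangle inequality gives
\[
\Lambda_\omega(z)\le\int_0^{|z|}M_\infty(t,A)(|z|-t)\,dt,
\]
so Theorem~\ref{thm:main} contains Gr\"ohn's theorem. If the Taylor coefficients of $A$ are non-negative, then rotations of $A$ show that equality holds and that $\tw=\omega$. For these majorants \eqref{eq:grohn} is therefore necessary as well. In general it is not. Example~\ref{ex:radial} gives a coefficient $A$ which violates \eqref{eq:grohn}, although every $B$ with $M_\infty(r,B)\le M_\infty(r,A)$, $0\le r<1$, produces only Bloch solutions.

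\begin{corollary}\label{cor:bdd}
Let $\omega:\D\to[0,\infty)$ be locally bounded. All solutions of \eqref{eq:de} are bounded for every $A\in K_\omega$ if and only if $\Lambda_\omega$ is bounded.
\end{corollary}

The quantity $\Lambda_{|A|}$, written as a norm in the space of Cauchy transforms, appears in \cite[Theorem~2]{GHR}. Bounded solutions are obtained there when it stays below a constant less than one for the dilations of $A$. Corollary~\ref{cor:bdd} removes the smallness requirement. Similar quantities govern integration operators on $H^\infty$, and in that setting they are known not to be comparable to integrals of the modulus along radii \cite{CPPR,SSV}.

\subsection{Conditions involving the argument}

Let $f_1,f_2$ be the solutions of \eqref{eq:de} with $f_1(0)=f_2'(0)=1$ and $f_1'(0)=f_2(0)=0$. Put $F_A=(f_1,f_2)$, and let $|F_A|$ be its Euclidean norm. Recall that $f\in\B$ if and only if $f''\in\LL^0$. Hence, as observed in \cite{G1}, all solutions belong to $\B$ precisely when
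\begin{equation}\label{eq:N}
N(A)=\sup_{z\in\D}\,|A(z)|\,|F_A(z)|\,(1-|z|)^2<\infty .
\end{equation}
For $\xi\in\partial\D$ and $0\le r<1$ define
\[
S_A(r\xi)=\int_0^r|G_A'(s\xi)|^2(r-s)\,ds .
\]

\begin{theorem}\label{thm:det}
Every $A\in\HD$ satisfies
\begin{equation}\label{eq:growth}
|F_A(z)|\le3\exp\big(\re G_A(z)+S_A(z)\big),\qquad z\in\D .
\end{equation}
Consequently, all solutions of \eqref{eq:de} belong to $\B$ if
\begin{equation}\label{eq:det}
\sup_{z\in\D}\,|A(z)|(1-|z|)^2\exp\big(\re G_A(z)+S_A(z)\big)<\infty .
\end{equation}
This fails if $S_A$ is replaced by $\sigma S_A$ for any $0\le\sigma<1$.
\end{theorem}

By Lemma~\ref{lem:key} below, \eqref{eq:mainA} implies \eqref{eq:det}. It is pointed out in \cite{G1} that conditions implying $A\in\LL^1$ cannot detect Bloch solutions with infinitely many zeros. Condition \eqref{eq:det} does detect such solutions; see Example~\ref{ex:euler}.

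\subsection{Characterization for a single coefficient}

Define $G_0=0$ and
\[
G_{n+1}''=-A-(G_n')^2,\qquad G_{n+1}(0)=G_{n+1}'(0)=0 .
\]
Thus $G_1=G_A$, and $G_n$ is obtained from $A$ by finitely many integrations.

\begin{theorem}\label{thm:iff}
Let $n\in\N$, $\alpha>1/(n+1)$ and $A\in\LL^\alpha$. The following are equivalent:
\begin{enumerate}
\item[\rm (i)] all solutions of \eqref{eq:de} belong to $\B$;
\item[\rm (ii)] $e^{G_n}\in\B$;
\item[\rm (iii)] $Ae^{G_n}\in\LL^0$.
\end{enumerate}
For $\alpha=1/(n+1)$, neither of {\rm (i)} and {\rm (ii)} implies the other.
\end{theorem}

The case $n=1$ settles (Q) in the borderline class $\LL^1$ studied in \cite{G1}. Remark~\ref{rem:nehari} gives a version for $\nm{A}_{\LL^0}<1$, in which $n$ depends on $z$. We do not obtain a necessary and sufficient condition for a single coefficient outside these classes. By Remark~\ref{rem:hill}, such a condition would have to solve a stability problem for complex Hill equations.

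Below, $C$ denotes a constant which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bdd}}

We use the estimate \eqref{eq:growth}, whose proof in Section~\ref{sec:det} is independent of this section. Abbreviate $K=K_\omega$ and $\Lambda=\Lambda_\omega$. The set $K$ is compact under locally uniform convergence. For $\xi\in\partial\D$ and $0<\delta\le1$ let
\[
\phi_{\xi,\delta}(z)=\Big(\frac{1-\overline\xi z}{1-\overline\xi z+\delta}\Big)^2,\qquad
\psi_{\xi,\delta}(z)=\Big(\frac{\delta}{1-\overline\xi z+\delta}\Big)^2 .
\]
Since $\re(1-\overline\xi z)>0$, we have $|\phi_{\xi,\delta}|+|\psi_{\xi,\delta}|\le1$ in $\D$. Therefore $\phi_{\xi,\delta}B_1+\psi_{\xi,\delta}B_2\in K$ whenever $B_1,B_2\in K$.

\begin{lemma}\label{lem:cut}
Suppose that $Q=\sup_{z\in\D}\tw(z)(1-|z|)^2<\infty$. The following hold with constants depending only on $Q$.
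\begin{enumerate}
\item[\rm (a)] If $B\in K$, $\phi=\phi_{\xi,\delta}$, $\psi=\psi_{\xi,\delta}$ and $\rho=\min\{r,1-\delta\}$, then
\begin{align*}
G_{\phi B}(r\xi)&=G_B(\rho\xi)+O(1),\\
G_{\psi B}(r\xi)&=G_B(r\xi)-G_B(\rho\xi)+O(1).
\end{align*}
\item[\rm (b)] The function $\Lambda$ is Lipschitz in the hyperbolic metric, and $\Lambda(\rho\xi)\le\Lambda(r\xi)+C$ for $0\le\rho\le r<1$.
\item[\rm (c)] For each $z\in\D$ there is $B\in K$ with $|B(z)|\ge\tw(z)/4$ and $\re G_B(z)\ge\Lambda(z)-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $B\in K$ satisfies $|G_B'(z)|\le Q/(1-|z|)$, and hence
\begin{equation}\label{eq:J}
G_B(r\xi)=-\xi^2\int_0^rB(s\xi)(1-s)\,ds+O(1).
\end{equation}
Let $x=1-s$. At the point $s\xi$, both $1-\phi$ and $\psi$ lie in $[0,2\delta/x]$, while both $\phi$ and $1-\psi$ lie in $[0,2x/\delta]$. Apply \eqref{eq:J} to $\phi B$ and $\psi B$, and replace $\phi$ and $\psi$ by the indicators of $\{x\ge\delta\}$ and $\{x<\delta\}$, respectively. The error is at most
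\[
Q\int_\delta^1\frac{2\delta}{x^2}\,dx+Q\int_0^\delta\frac2\delta\,dx\le4Q .
\]

(b) The first claim follows from the bound for $G_B'$. The second follows from (a) with $\delta=1-\rho$.

(c) Let $z=r\xi$. Choose $B_1,B_2\in K$ with $G_{B_1}(z)=\Lambda(z)$, $|B_2(z)|=\tw(z)$ and $B_1(z)\overline{B_2(z)}\ge0$. Take $\delta=1-r$ and $B=\phi B_1+\psi B_2$. Then $\phi(z)=\psi(z)=1/4$, and $G_B(z)=\Lambda(z)+O(1)$ by (a).
\end{proof}

The next lemma is the main step. It shows that a condition on the linear term $G_B$ controls the quadratic term $S_B$. We estimate a windowed Fourier transform of $B$ in two ways, with opposite exponential factors.

\begin{lemma}\label{lem:key}
Suppose that for some $c>0$,
\begin{equation}\label{eq:weak}
\sup_{z\in\D}\,\tw(z)(1-|z|)^2e^{c\Lambda(z)}<\infty .
\end{equation}
Then
\begin{equation}\label{eq:quad}
\sup_{B\in K}\,\sup_{\xi\in\partial\D}\,\int_0^1|G_B'(r\xi)|^2(1-r)\,dr<\infty .
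\end{equation}
\end{lemma}

\begin{proof}
All constants depend only on $c$ and the supremum in \eqref{eq:weak}. Lemma~\ref{lem:cut} applies, and after a rotation we may take $\xi=1$. By Fatou's lemma it suffices to treat $\phi_{1,\delta}B$ in place of $B$, with a bound independent of $\delta$. So we may assume that $B$ is bounded on $[0,1)$; the size of this bound is not used.

\emph{Transfer to a strip.} Let $z=\tanh(\zeta/2)$, where $\zeta=t+iy$ and $|y|<\pi/2$. Then
\[
1-|z|^2=|1-z^2|\cos y,\qquad|1-z|\le2e^{-t},\qquad|1+z|\le2e^t .
\]
Put $\Lambda_0(t)=\Lambda(\tanh(t/2))$ for $t\ge0$, and $\Lambda_0(t)=0$ for $t<0$. This function is Lipschitz on $\R$. Moreover, $\Lambda(z)\ge\Lambda_0(t)-C$. For $t\le2$ this is trivial. For $t>2$, the point $(1-2e^{-t})z/|z|$ lies on $[0,z]$ at a bounded hyperbolic distance from $\tanh(t/2)$, so Lemma~\ref{lem:cut}(b) applies.

Define $b(\zeta)=B(z)(1-z)^2(1+z)^3$. Then $b\in L^1(\R)\cap L^2(\R)$, and \eqref{eq:weak} gives
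\begin{equation}\label{eq:b}
|b(t+iy)|\lesssim\min\{1,e^t\}\,\frac{e^{-c\Lambda_0(t)}}{\cos^2y}.
\end{equation}
Let $p(t)=\int_{-\infty}^te^{\tau-t}b(\tau)\,d\tau$. For $r=\tanh(t/2)\ge0$,
\[
e^tp(t)=2\int_{-1}^rB(x)(1+x)^3\,dx=-16\,G_B'(r)+O(\ell(r)),
\]
and $(1-r)\,dr\asymp e^{-2t}\,dt$. The Fourier transform of $p$ is $\widehat b(v)/(1+iv)$. Thus
\[
\int_0^1|G_B'(r)|^2(1-r)\,dr\lesssim1+\int_\R\frac{|\widehat b(v)|^2}{1+v^2}\,dv .
\]
Set $g(t)=e^{-t^2}$ and
\[
V(s,\kappa)=\int_\R b(t)\,g(t-s)\,e^{-i\kappa t}\,dt,\qquad s,\kappa\in\R .
\]
By Plancherel's theorem in the variable $s$,
\[
\iint_{\R^2}\frac{|V(s,\kappa)|^2}{1+\kappa^2}\,ds\,d\kappa
=\frac1{2\pi}\iint_{\R^2}\frac{|\widehat b(v)|^2|\widehat g(u)|^2}{1+(v-u)^2}\,du\,dv
\gtrsim\int_\R\frac{|\widehat b(v)|^2}{1+v^2}\,dv .
\]
For $s<0$ we have $|V(s,\kappa)|\lesssim e^s$ by \eqref{eq:b}. It therefore remains to prove
\begin{equation}\label{eq:goal}
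\int_0^\infty\!\!\int_\R\frac{|V(s,\kappa)|^2}{1+\kappa^2}\,d\kappa\,ds\lesssim1 .
\end{equation}

\emph{First estimate.} Move the line of integration in $V$ to the height $y$ with $|y|=\pi/2-1/(1+|\kappa|)$ and $\kappa y\le0$. By \eqref{eq:b} and the Lipschitz property of $\Lambda_0$,
\begin{equation}\label{eq:V1}
|V(s,\kappa)|\le P(s)(1+\kappa^2)e^{-\pi|\kappa|/2},\qquad P(s)=Ce^{-c\Lambda_0(s)} .
\end{equation}

\emph{Second estimate.} Let $\eta(s)=\sup_{\kappa\in\R}|V(s,\kappa)|e^{-\pi|\kappa|/2}$. We claim that
\begin{equation}\label{eq:V2}
H(T):=\int_0^T\eta(s)\,ds\lesssim1+\Lambda_0(T),\qquad T>0 .
\end{equation}
The supremum defining $\eta$ may be taken over rational $\kappa$. Hence there are measurable functions $\kappa(s)\in\mathbb{Q}$ and $a(s)\in\C$ such that
\[
|a(s)|=e^{-\pi|\kappa(s)|/2},\qquad a(s)V(s,\kappa(s))\ge\eta(s)/2 .
\]
The function
\[
h(\zeta)=\int_0^Ta(s)\,g(\zeta-s)\,e^{-i\kappa(s)\zeta}\,ds
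\]
is analytic in the strip, and $|h(t+iy)|\le e^{\pi^2/4}\int_0^Tg(t-s)\,ds$. In particular $|h|\lesssim1$, and the integral of $|h(t)|$ over $\R\setminus[0,T]$ is $O(1)$. By Fubini's theorem,
\begin{align*}
\frac{H(T)}2&\le\int_\R h(t)b(t)\,dt\\
&=2\int_0^{\tanh(T/2)}h(\zeta(x))(1+x)^2B(x)(1-x)\,dx+O(1).
\end{align*}
A fixed positive multiple of $h(\zeta(z))(1+z)^2B(z)$ belongs to $K$, so \eqref{eq:V2} follows from \eqref{eq:J}.

\emph{Conclusion.} Put $m(\kappa)=e^{\pi|\kappa|}/(1+\kappa^2)$. By \eqref{eq:V1} and the definition of $\eta$,
\[
\frac{|V(s,\kappa)|^2}{1+\kappa^2}\le\min\Big\{\eta(s)^2m(\kappa),\frac{P(s)^2}{m(\kappa)}\Big\}.
\]
Since $m'/m\ge\pi-1>1$ on $(0,\infty)$, the substitution $x=m(\kappa)$ yields
\[
\int_\R\frac{|V(s,\kappa)|^2}{1+\kappa^2}\,d\kappa
\le2\int_0^\infty\min\Big\{\eta(s)^2x,\frac{P(s)^2}x\Big\}\frac{dx}x=4\eta(s)P(s).
\]
By \eqref{eq:V2}, $P\lesssim e^{-c'H}$ for some $c'>0$. Finally $\int_0^\infty H'e^{-c'H}\,ds\le1/c'$, which proves \eqref{eq:goal}.
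\end{proof}

Lower bounds for solutions come from a standard Riccati argument.

\begin{lemma}\label{lem:ric}
Let $A\in\HD$ and $\xi\in\partial\D$ satisfy $|A(s\xi)|(1-s)^2\le3/16$ for $\rho\le s<1$. Let $f$ solve \eqref{eq:de} with $f(\rho\xi)=1$ and $f'(\rho\xi)=0$. Then $f(s\xi)\ne0$ and $|f'(s\xi)/f(s\xi)|\le1/(4(1-s))$ for $\rho\le s<1$. If $\rho=0$, then also
\[
|\log f(r\xi)-G_A(r\xi)|\le2\int_0^r|G_A'(s\xi)|^2(1-s)\,ds,\qquad0\le r<1,
\]
where the logarithm is continued along the radius from $\log f(0)=0$.
\end{lemma}

\begin{proof}
We may take $\xi=1$. The function $v=f'/f$ satisfies $v'=-A-v^2$ and $v(\rho)=0$. If the claimed bound for $v$ holds on $[\rho,r)$ with $r<1$, then $f(r)\ne0$ and
\[
|v(r)|\le\Big(\frac3{16}+\frac1{16}\Big)\int_\rho^r\frac{ds}{(1-s)^2}<\frac1{4(1-r)} .
\]
The first assertion follows by continuity.

Let $\rho=0$, and write $\nm{u}^2=\int_0^r|u(s)|^2(1-s)\,ds$. The function $U(s)=\int_0^s|v(x)|(1-x)^{-1}dx$ satisfies $|v-G_A'|\le U/4$. Integration by parts gives
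\[
\nm U^2\le\int_0^rU(s)U'(s)(1-s)^2\,ds\le\nm U\,\nm v .
\]
Hence $\nm{v-G_A'}\le\nm v/4$, and so $\nm v\le\frac43\nm{G_A'}$. It remains to note that $\log f(r)-G_A(r)=-\int_0^rv(s)^2(r-s)\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:main}. Lemma~\ref{lem:key} and \eqref{eq:growth} give
\begin{equation}\label{eq:FL}
|F_A(z)|\lesssim e^{\Lambda(z)},\qquad A\in K,\quad z\in\D,
\end{equation}
and \eqref{eq:N} follows.

Conversely, assume that $N(A)<\infty$ for every $A\in K$. We proceed in four steps. Throughout, $z=r\xi$, and the constants do not depend on $z$ or on $B\in K$.

\emph{Step 1: a uniform estimate.} The closed sets $\{A\in K:N(A)\le n\}$, $n\in\N$, cover $K$. By Baire's theorem one of them contains a relative neighbourhood of some $A_0\in K$. As $\delta\to0$, we have $\phi_{\xi,\delta}\to1$ and $\psi_{\xi,\delta}\to0$ locally uniformly in $\D$, uniformly in $\xi$. We can therefore fix $\delta_0$ such that, with $\psi_\xi=\psi_{\xi,\delta_0}$ and $E=\phi_{\xi,\delta_0}^2A_0$, the coefficient $A=\psi_\xi B+E\in K$ satisfies $N(A)\le n$ for all $B\in K$ and all $\xi$.

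Integrating $F_A''=-AF_A$, we obtain $|F_A'(z)|\lesssim(1-r)^{-1}$ and $|F_A(z)|\lesssim\ell(r)$. The same holds for $A_0$. If $F_{A_0}=(g_1,g_2)$, then $A_0=g_1'g_2''-g_1''g_2'$, and hence $|A_0(z)|\lesssim(1-r)^{-3}$, as in \cite{St}. Thus $E$ is bounded on the radius $[0,\xi)$.

With $F_A=(f_1,f_2)$, variation of constants gives
\[
F_{\psi_\xi B}(z)=F_A(z)+\int_0^z\big(f_1(w)f_2(z)-f_2(w)f_1(z)\big)E(w)F_{\psi_\xi B}(w)\,dw .
\]
The expression in parentheses has modulus at most $|F_A(w)||F_A(z)|$. By Gronwall's lemma,
\[
\frac{|F_{\psi_\xi B}(z)|}{|F_A(z)|}\le\exp\Big(\int_0^1|E(s\xi)|\,|F_A(s\xi)|^2\,ds\Big)\lesssim1 .
\]
Also $\psi_\xi(z)\ge\delta_0^2/4$, so $|B(z)|\lesssim|A(z)|+1$. We conclude that
\begin{equation}\label{eq:U}
|B(z)|\,|F_{\psi_\xi B}(z)|\,(1-r)^2\le C_1,\qquad B\in K,\quad z=r\xi\in\D .
\end{equation}

\emph{Step 2: $Q<\infty$.} Let $u_\lambda$ be the first component of $F_{\lambda\psi_\xi B}$. It is entire in $\lambda$, and $u_\lambda(z)=1+\lambda G_{\psi_\xi B}(z)+O(\lambda^2)$ as $\lambda\to0$. By the maximum principle, $|u_\lambda(z)|\ge1$ for some $\lambda$ with $|\lambda|=1$. Applying \eqref{eq:U} to $\lambda B$, we get $Q\le C_1$. Lemma~\ref{lem:cut} is now available. Since $\delta_0$ is fixed, it gives
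\begin{equation}\label{eq:psi}
G_{\psi_\xi B}(z)=G_B(z)+O(1).
\end{equation}

\emph{Step 3: condition \eqref{eq:weak}.} Fix $0<\lambda_0\le1$ with $\lambda_0Q\le3/16$. By Lemma~\ref{lem:ric}, $\log u_\lambda(z)$ is analytic for $|\lambda|\le\lambda_0$. At $\lambda=0$ it vanishes and has derivative $G_{\psi_\xi B}(z)$. If $B(z)\ne0$, then \eqref{eq:U} bounds its real part on $|\lambda|=\lambda_0$, and Carath\'eodory's inequality yields
\[
\lambda_0|G_{\psi_\xi B}(z)|\le2\log\frac{C_1}{\lambda_0|B(z)|(1-r)^2}.
\]
Choosing $B$ as in Lemma~\ref{lem:cut}(c) and using \eqref{eq:psi}, we obtain \eqref{eq:weak} with $c=\lambda_0/2$. Hence \eqref{eq:quad} holds.

\emph{Step 4: the exponent one.} By \eqref{eq:weak} and Lemma~\ref{lem:cut}(b), there is $L>0$ such that $\Lambda(\rho\xi)\ge L$ implies $\tw(s\xi)(1-s)^2\le3/16$ for $\rho\le s<1$. Since $Q<\infty$, it suffices to verify \eqref{eq:main} at points with $\Lambda(z)>L$. For such a point, choose $\rho<r$ with $\Lambda(\rho\xi)=L$.

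Take $B$ from Lemma~\ref{lem:cut}(c), and put $\delta=\lambda_0(1-\rho)$ and $B_1=\psi_{\xi,\delta}B$. We have $\psi_{\xi,\delta}(s\xi)\le\lambda_0^2$ for $s\le\rho$, and $\psi_{\xi,\delta}(z)\ge\lambda_0^2/4$. Therefore
\[
|B_1(s\xi)|(1-s)^2\le\tfrac3{16}\quad(0\le s<1),\qquad|B_1(z)|\gtrsim\tw(z).
\]
The point $\min\{r,1-\delta\}\xi$ is at a bounded hyperbolic distance from $\rho\xi$, so $|G_B|\le L+C$ there. By Lemma~\ref{lem:cut}(a), $\re G_{B_1}(z)\ge\Lambda(z)-C$. Now Lemma~\ref{lem:ric}, \eqref{eq:quad} and \eqref{eq:psi} give
\[
|F_{\psi_\xi B_1}(z)|\gtrsim\exp\big(\re G_{\psi_\xi B_1}(z)\big)\gtrsim e^{\Lambda(z)} .
\]
Applying \eqref{eq:U} to $B_1$ proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bdd}]
If $\Lambda$ is bounded, then $Q<\infty$ by Cauchy's estimate for $G_B''$. So \eqref{eq:main} holds, and all solutions are bounded by \eqref{eq:FL}.

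Conversely, suppose that all solutions are bounded for every coefficient in $K$. Then \eqref{eq:main} and \eqref{eq:quad} hold. Apply Lemma~\ref{lem:ric} to $\pm\lambda_0B$ and $\pm i\lambda_0B$, with $\lambda_0$ as above. It shows that $G_B$ is bounded for each $B\in K$. Since $K$ is the unit ball of a Banach space, the uniform boundedness principle shows that $\Lambda$ is bounded.
\end{proof}

We next show that \eqref{eq:grohn} is not optimal among conditions on $M_\infty(r,A)$.

\begin{example}\label{ex:radial}
Let $\zeta=2+\log\frac1{1-z}$, so that $\re\zeta>1$. For a small $\varepsilon>0$ define
\[
A_\pm(z)=\frac{1\pm\varepsilon\cos\zeta}{(1-z)^2\,\zeta},\qquad A_*(z)=A_+(z)+A_-(-z).
\]
For $|z|=r$, put $t=2+\log\frac1{1-r}$ and write $\zeta=t-d+iy$. Here $d\ge0$ and $\cos y\ge e^{-d}$, whence $y^2\le2d$. Consequently
\[
|1\pm\varepsilon\cos\zeta|^2=(1\pm\varepsilon\cos(t-d))^2+O(\varepsilon y^2)=(1\pm\varepsilon\cos t)^2+O(\varepsilon d).
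\]
For small $\varepsilon$ this gives $|1\pm\varepsilon\cos\zeta|\le e^d(1\pm\varepsilon\cos t)$. Since $1/|\zeta|\le e^d/t$ and $|1-z|=e^d(1-r)$, we get $M_\infty(r,A_\pm)=A_\pm(r)$. The functions $A_\pm$ are bounded in the left half of $\D$, and so
\[
q(t):=M_\infty(r,A_*)(1-r)^2=\frac{1+\varepsilon|\cos t|}t+O(e^{-2t}).
\]
In particular, $\int_2^Tq\,dt=\beta_0\log T+O(1)$ with $\beta_0=1+2\varepsilon/\pi$.

Let $\omega(z)=M_\infty(|z|,A_*)$, $B\in K_\omega$ and $b(\zeta)=-B(z)(1-z)^2$. Then $|b(t)|\le q(t)$. In the half-strip $t\ge3$, $|y|\le\pi/4$, where $1-|z|\asymp|1-z|$, we have $|b(t+iy)|\lesssim1/t$. Shifting the path to $y=\pm\pi/4$ gives
\[
\Big|\int_2^Tb(t)\cos(4mt)\,dt\Big|\le C_2e^{-\pi m}\log T+O(1),\qquad m\in\N,
\]
with constants independent of $m$ and $B$. The mean value of $|\cos t|\cos(4mt)$ is $-2/(\pi(16m^2-1))$. Since $1+\cos(4mt)\ge0$,
\begin{align*}
\re\int_2^Tb\,dt&\le\int_2^Tq(t)(1+\cos(4mt))\,dt+C_2e^{-\pi m}\log T+O(1)\\
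&=\beta\log T+O(1),\qquad\beta=\beta_0-\frac{2\varepsilon}{\pi(16m^2-1)}+C_2e^{-\pi m}.
\end{align*}
Fix $m$ so large that $0<\beta<\beta_0$. By \eqref{eq:J} and rotational symmetry, $\Lambda_\omega(z)\le\beta\log\ell(|z|)+C$.

Now let $A=A_*/\beta$. The majorant $M_\infty(|z|,A)=\omega(z)/\beta$ satisfies \eqref{eq:main}. However, the expression in \eqref{eq:grohn} is comparable to $\ell(r)^{\beta_0/\beta-1}$, which is unbounded.\hfill$\diamond$
\end{example}

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

The argument is a discrete form of two classical ideas: the representation of solutions by Fredholm determinants (see \cite{GLM}), and Carleman's bound for regularized determinants (see \cite[Chapter~9]{Si}).

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By a rotation it suffices to prove \eqref{eq:growth} at $z=r\in(0,1)$. Let $c\in\C$, $\Gamma(s)=G_A(s)+cs$ and $f=f_1+cf_2$. We first show that
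\begin{equation}\label{eq:carl}
|f(r)|\le\exp\Big(\re\Gamma(r)+\int_0^r|\Gamma'(s)|^2(r-s)\,ds\Big).
\end{equation}
Put $\tau=r/n$, $\gamma_j=\Gamma'(j\tau)$ and $M=(\tau\gamma_{\min\{j,k\}})_{j,k=1}^n$. Let $D_m$ be the leading principal minor of $I+M$ of order $m$, with $D_0=1$. Subtracting row $m-1$ from row $m$, and doing the same with the columns, we find
\[
D_m=\big(2+\tau(\gamma_m-\gamma_{m-1})\big)D_{m-1}-D_{m-2},\qquad m\ge2 .
\]
Set $u_0=c$ and $u_m=(D_m-D_{m-1})/\tau$. Since $D_1=1+\tau\gamma_1$, for all $m\ge1$ we have
\[
u_m=u_{m-1}+(\gamma_m-\gamma_{m-1})D_{m-1},\qquad D_m=D_{m-1}+\tau u_m .
\]
Up to $O(\tau^2)$ in each transition matrix, this is Euler's scheme for the system $f'=u$, $u'=\Gamma''f$ with initial values $(1,c)$. Hence $D_n\to f(r)$ as $n\to\infty$.

By Hadamard's inequality,
\begin{align*}
|D_n|^2&\le\prod_k\Big(1+2\re M_{kk}+\sum_j|M_{jk}|^2\Big)\\
&\le\exp\Big(2\re\sum_kM_{kk}+\sum_{j,k}|M_{jk}|^2\Big).
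\end{align*}
The two sums in the exponent tend to $\Gamma(r)$ and to $2\int_0^r|\Gamma'(s)|^2(r-s)\,ds$, respectively. This proves \eqref{eq:carl}.

Write $X=\re G_A(r)+S_A(r)$. The exponent in \eqref{eq:carl} equals
\[
X+\re(\overline cw)+\frac{|c|^2r^2}2,\qquad w=r+2\int_0^rG_A'(s)(r-s)\,ds .
\]
The choice $c=0$ gives $|f_1(r)|\le e^X$. A unimodular $c$ with $\re(\overline cw)\le0$ then gives $|f_2(r)|\le(1+\sqrt e)e^X$. These imply \eqref{eq:growth}, and so \eqref{eq:det} implies \eqref{eq:N}. The last assertion is proved in Example~\ref{ex:euler}.
\end{proof}

\begin{example}\label{ex:euler}
Let $A(z)=c/(1-z)^2$ with $c\in\C$; this is a variant of Hille's example \cite{Hi}. Then $G_A(z)=c\log(1-z)+cz$ and $|G_A'(z)|\le|c|/|1-z|$. For $z=r\xi$ and $x=r-s\ge0$, we have $|1-s\xi|\ge\max\{x,|1-z|-x\}$. Splitting the integral at $x=|1-z|/2$ gives $S_A(z)\le|c|^2\big(\frac12+\log\frac2{|1-z|}\big)$. Thus, for $0\le\sigma\le1$,
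\[
\re G_A(z)+\sigma S_A(z)\le(\sigma|c|^2-\re c)\log\frac2{|1-z|}+O(1).
\]
Hence \eqref{eq:det}, with $\sigma S_A$ in place of $S_A$, holds whenever $\sigma|c|^2\le\re c$.

In particular, \eqref{eq:det} itself holds for $c=\frac14+\gamma^2$ with $0<\gamma\le\sqrt3/2$. In this case the solution $\sqrt{1-z}\,\sin(\gamma\log(1-z))$ has infinitely many zeros.

Now let $\sigma<1$. If $c=\mu-\mu^2$, then $(1-z)^\mu$ is a solution. For $\mu=iy$ with a small $y>0$, we have $\sigma|c|^2=\sigma y^2(1+y^2)<y^2=\re c$. The strict inequality persists for $\mu=iy-\varepsilon$ with a small $\varepsilon>0$, and then $(1-z)^\mu\notin\B$.\hfill$\diamond$
\end{example}

\section{Proof of Theorem~\ref{thm:iff}}

We integrate \eqref{eq:de} asymptotically along each radius, with uniform bounds. On a half-line, asymptotic formulas of this type go back to Hartman and Wintner \cite{HW}, and their iterated forms to Harris and Lutz \cite{HL}.

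\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We repeatedly use the estimate
\[
\int_0^r\frac{ds}{(1-s)^{1+p}\,\ell(s)^\beta}\lesssim\frac1{(1-r)^p\,\ell(r)^\beta},\qquad p,\beta>0 .
\]
By induction, it gives $|G_k'(r\xi)|\lesssim(1-r)^{-1}\ell(r)^{-\alpha}$ for $k\le n$.

Choose $\rho$ such that $|A(z)|(1-|z|)^2\le3/16$ for $|z|\ge\rho$. For $\xi\in\partial\D$, let $f$ be the solution in Lemma~\ref{lem:ric}, and let $v=f'/f$. The following estimates hold for $\rho\le r<1$, uniformly in $\xi$. From $|v'|\le|A|+|v|/(4(1-r))$ we get
\[
|v(r\xi)|\le\int_\rho^r|A(s\xi)|\Big(\frac{1-s}{1-r}\Big)^{1/4}ds\lesssim\frac1{(1-r)\,\ell(r)^\alpha}.
\]
Since $(v-G_{k+1}')'=-(v-G_k')(v+G_k')$, a second induction gives
\begin{equation}\label{eq:err}
|(v-G_k')(r\xi)|\lesssim\frac1{(1-r)\,\ell(r)^{(k+1)\alpha}},\qquad0\le k\le n .
\end{equation}
For $k=n$ the right-hand side is integrable. Therefore $|f|\asymp|e^{G_n}|$ on $[\rho\xi,\xi)$.

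A second solution along this segment is $f\int_{\rho\xi}^zf^{-2}\,dw$. The integral is bounded, because $|f(r\xi)|\ge(1-r)^{1/4}$ by Lemma~\ref{lem:ric}. The matrix relating this solution base to $F_A$ has determinant one, and its entries are the components of $F_A(\rho\xi)$ and $F_A'(\rho\xi)$. So the matrix and its inverse are bounded uniformly in $\xi$. Together with compactness of $\{|z|\le\rho\}$, this shows that
\[
|F_A(z)|\asymp|e^{G_n(z)}|,\qquad z\in\D .
\]
By \eqref{eq:N}, (i) and (iii) are equivalent.

Each of (i) and (ii) now implies $|e^{G_n(z)}|\lesssim\ell(|z|)$. Moreover,
\[
(e^{G_n})''=(R-A)e^{G_n},\qquad R=(G_n')^2-(G_{n-1}')^2,
\]
and $R\in\LL^{(n+1)\alpha}\subset\LL^1$ by \eqref{eq:err}. So under either (i) or (ii) we have $Re^{G_n}\in\LL^0$, and then $(e^{G_n})''\in\LL^0$ if and only if (iii) holds. This proves the equivalence. The endpoint is treated in Example~\ref{ex:end}.
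\end{proof}

\begin{example}\label{ex:end}
Let $\alpha=1/(n+1)$. The variable $\zeta=t+iy=2+\log\frac1{1-z}$ lies in the half-strip $\Sigma=\{t>1,\ |y|<\pi/2\}$, where $\theta=\zeta^{1-\alpha/2}$ has bounded imaginary part. For $c,d\in\R$ define
\[
\mu(\zeta)=\frac{e^{i\theta}+ce^{-in\theta}}{\zeta^\alpha}+\frac d\zeta,\qquad g(z)=\int_2^\zeta\mu(w)\,dw .
\]
Then $\mu=O(t^{-\alpha})$ and $\mu'=O(t^{-3\alpha/2})$. The function $f=e^g$ solves \eqref{eq:de} for
\[
A=-\frac{\mu'+\mu+\mu^2}{(1-z)^2}.
\]
Since $\ell(|z|)\le t+\log\frac{|1-z|}{1-|z|}$, we have $A\in\LL^\alpha$. Integration by parts shows that $\zeta^{-\beta}e^{ij\theta}$ has a bounded primitive in $\Sigma$ whenever $\beta>\alpha/2$ and $j\ne0$. Thus $g=d\log t+O(1)$.

As functions of $\zeta$, the errors $e_k=(1-z)(g'-G_k')$ extend to $\Sigma$ and satisfy
\[
e_0=\mu,\qquad e_{k+1}'+e_{k+1}=-e_k(2\mu-e_k).
\]
If $u'+u=O(t^{-\beta})$ in $\Sigma$, then $u=O(t^{-\beta})$, by integration of $(e^\zeta u)'$. Applying this successively to $u=e_k+(-2)^{k-1}\mu^{k+1}$, we obtain
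\[
e_k=-(-2)^{k-1}\mu^{k+1}+O\big(t^{-(k+1)\alpha-\alpha/2}\big),\qquad k\ge1 .
\]
By the binomial theorem, $\mu^{n+1}-(n+1)c/\zeta$ is a sum of multiples of $\zeta^{-1}e^{ij\theta}$ with $j\ne0$ and a term $O(t^{-1-n\alpha})$. It therefore has a bounded primitive. Hence
\[
G_n=d'\log t+O(1),\qquad d'=d+(-2)^{n-1}(n+1)c .
\]
Choose $c,d$ so that $(d,d')=(0,2)$. Then $f$ and $1/f$ are bounded, so all solutions are bounded, while $e^{G_n}$ grows like $\ell(r)^2$ on $[0,1)$ and is not in $\B$. If instead $(d,d')=(2,0)$, then $e^{G_n}$ is bounded and $f\notin\B$.\hfill$\diamond$
\end{example}

\begin{remark}\label{rem:nehari}
Let $0<k=\nm A_{\LL^0}<1$, and let $n(z)\in\N$ satisfy $k^{n(z)}\ell(|z|)\le1$. Then all solutions of \eqref{eq:de} belong to $\B$ if and only if
\[
\sup_{z\in\D}\,|A(z)|(1-|z|)^2\exp\big(\re G_{n(z)}(z)\big)<\infty .
\]
Indeed, induction gives $|G_n'|\le kr/(1-r^2)$ and $|G_{n+1}'-G_n'|\le k^{n+1}/(1-r^2)$ for $|z|=r$. So $G_n$ converges to a function $g$ with $e^g=f_1$, and $|g(z)-G_{n(z)}(z)|\lesssim1$. Since $|f_1|^{-2}\le(1-r^2)^{-k}$, the quotient $f_2/f_1=\int_0^zf_1^{-2}\,dw$ is bounded. The claim follows from \eqref{eq:N}.\hfill$\diamond$
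\end{remark}

\begin{remark}\label{rem:hill}
Let $P$ be any complex trigonometric polynomial, and let $A(z)=(1-z)^{-2}P\big(\log\frac1{1-z}\big)\in\LL^0$. The solutions of \eqref{eq:de} are $u\big(\log\frac1{1-z}\big)$, where $u''+u'+Pu=0$. The two Floquet multipliers of this equation have product $e^{-2\pi}$. If both lie in $\overline\D$, then a unimodular one is simple, and all solutions of \eqref{eq:de} are bounded. Otherwise some solution grows like a positive power of $1/(1-r)$ along a sequence, and is not in $\B$. Thus any criterion valid in all of $\LL^0$ must decide the stability of every such periodic equation.\hfill$\diamond$
\end{remark}

\end{document}
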